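\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,xspace}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\EXP}{\textsc{ExpTime}\xspace}
\newcommand{\PSPACE}{\textsc{PSpace}\xspace}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}

\title{Type Elimination for Non-expansive Fuzzy $\ALC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-expansive fuzzy $\ALC$ is the description logic over the unit interval
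whose connectives are minimum, maximum, negation, and shifts by rational
constants. Gebhart, Schr\"oder and Wild have shown, using a tableau calculus,
that threshold satisfiability over general TBoxes in this logic is
\EXP-complete. We give a short proof of their theorem that needs no calculus.
The types realized in a model, together with their limits, satisfy a local
condition that survives rounding to a finite grid. Every set of types satisfying
this condition is itself a model, so classical type elimination decides
satisfiability. The proof covers constants in binary, strict and non-strict
thresholds, and models in which suprema are not attained. It also lowers the time
bound from $2^{O(n^3)}$ to $2^{O(n^2)}$.
\end{abstract}

\section{Introduction}

In fuzzy description logics, individuals belong to concepts, and stand in roles,
to degrees that usually range over the unit interval
(\cite{LukasiewiczStraccia08} is a survey). How hard it is to reason in such a
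logic depends on its propositional base. The Zadeh base, which consists of
minimum, maximum and negation, behaves much like two-valued
logic~\cite{Straccia01}. The \L{}ukasiewicz base can also add truth degrees, and
this makes reasoning over general TBoxes undecidable~\cite{CeramiStraccia11}.

Between the two lies \emph{non-expansive fuzzy $\ALC$}, introduced by Gebhart,
Schr\"oder and Wild~\cite{GSW25} on the basis of a characteristic modal logic for
behavioural distance~\cite{WildEA18}. Here only constants may be added to or
subtracted from a degree. For example, the axiom
\[
  (\exists\,\mathsf{dependsOn}.\,\mathsf{Fragile})\ominus 0.2
  \;\sqsubseteq\;\mathsf{Fragile}
\]
passes fragility along dependencies, with a loss of $0.2$ at each step. The main
theorem of~\cite{GSW25} says that \emph{threshold satisfiability over general
TBoxes is \EXP-complete}. Its proof restricts interpretations to finitely many
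degrees, compiles the TBox into a concept of exponential length, and feeds this
concept to a tableau calculus with ten rules. It then extracts models from
markings of tableau graphs along saturation paths, and finally counts the labels
that can occur.

We prove the same theorem from a single definition. A \emph{type} assigns
degrees to the subconcepts of the input, and a \emph{quasimodel} is a set of
types that contains a witness for each existential restriction at each of its
members. The conditions involved are equations and non-strict inequalities built
from minimum, maximum, negation and shifts. They are therefore preserved both by
limits and by rounding, and the upper bound follows from three observations:
\begin{enumerate}[nosep]
\item rounding a quasimodel yields a quasimodel (Lemma~\ref{lem:round});
\item every nonempty quasimodel carries a model (Theorem~\ref{thm:complete});
\item the topological closure of the set of types realized in a model is a
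  quasimodel (Theorem~\ref{thm:sound}).
\end{enumerate}
The argument contains one induction on concepts and never distinguishes strict
from non-strict thresholds. The TBox is checked directly on each type, and the
running time comes from counting maps between two finite sets. Our algorithm is
not that of~\cite{GSW25}, and we make no claims about the tableau calculus
itself. All proofs are given in full. The only results we import are the
Bolzano--Weierstrass theorem and, for the lower bound, \EXP-hardness of
two-valued $\ALC$.

\paragraph{Further related work}
The closest work is~\cite{GSW25}, which contains the only earlier proof known to
us. We take the grid of degrees and the rounding map from there (Definition~3.1
and Lemma~3.2; numbers refer to the arXiv version), but we apply the map to
limits of types instead of to interpretations. Restricting to finitely many
degrees also underlies the treatment of TBoxes over the Zadeh
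base~\cite{StoilosEA06}. Later work on the non-expansive base concerns a
coalgebraic \PSPACE criterion without TBoxes~\cite{GSWcoalg} and uniform
interpolation via a dual of the tableau calculus~\cite{GSWinterp}.

Type elimination is due to Pratt~\cite{Pratt79}, and the term `quasimodel' comes
from many-dimensional modal logic~\cite{GabbayEA03}. Many-valued types appear as
Hintikka functions in the automata-based \EXP procedures of Borgwardt and
Pe\~naloza for finite lattices of degrees~\cite{BorgwardtPenaloza13}. We
interpret roles by the largest admissible relation, as is done in the largest
filtration~\cite{BlackburnEA01} and in canonical models for G\"odel modal
logics~\cite{CaicedoRodriguez10}. Our use of limits is an elementary counterpart
of H\'ajek's result that witnessed models suffice in \L{}ukasiewicz
logic~\cite{Hajek05,Hajek07}. The lower bound uses the familiar cut at
degree~$\frac12$ (cf.~\cite{Straccia01}).

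\section{Non-Expansive Fuzzy $\ALC$}

We recall the logic and its reasoning problems from~\cite{GSW25}.

\begin{convention}
The symbol $\bowtie$ stands for any of $<,\le,>,\ge$. Constants are rationals,
given by a numerator and a denominator in binary. The \emph{size} of an input is
its length in this notation.
\end{convention}

\begin{definition}
\begin{enumerate}[wide]
\item \emph{Concepts} are built from atomic concepts $p$, role names $R$ and
  constants $c\in[0,1]$ according to
  \[
    C,D ::= p \mid c \mid \lnot C \mid C\ominus c \mid C\sqcap D
            \mid \exists R.C .
  \]
\item An \emph{interpretation} $\I$ has a nonempty domain $\Delta^\I$ and
  provides maps $p^\I\colon\Delta^\I\to[0,1]$ and
  $R^\I\colon\Delta^\I\times\Delta^\I\to[0,1]$. Compound concepts receive the
  degrees
  \begin{gather*}
    c^\I(x)=c,\qquad (\lnot C)^\I(x)=1-C^\I(x),\qquad
    (C\ominus c)^\I(x)=\max(C^\I(x)-c,0),\\
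    (C\sqcap D)^\I(x)=\min(C^\I(x),D^\I(x)),\qquad
    (\exists R.C)^\I(x)=\sup_{y\in\Delta^\I}\min(R^\I(x,y),C^\I(y)).
  \end{gather*}
\end{enumerate}
\end{definition}

\noindent The operators $\sqcup$, $\forall R$ and $(-)\oplus c$ abbreviate the
duals of $\sqcap$, $\exists R$ and $(-)\ominus c$. Domains may be infinite, and
the suprema need not be attained.

\begin{definition}
\begin{enumerate}[wide]
\item A \emph{TBox} $\T$ is a finite set of \emph{general concept inclusions}
  (GCIs) $C\sqsubseteq D$. Its \emph{models} are the interpretations $\I$ in
  which $C^\I(x)\le D^\I(x)$ for all these GCIs and all $x\in\Delta^\I$.
\item A \emph{sequent} $\Gamma$ is a finite set of \emph{concept assertions}
  $C\bowtie c$. An individual $x$ \emph{satisfies} $\Gamma$ if
  $C^\I(x)\bowtie c$ for each of them.
\item We call $\Gamma$ \emph{$\T$-satisfiable} if some individual in some model
  of $\T$ satisfies it, and \emph{$\T$-valid} if all individuals in all models
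  of $\T$ do.
\end{enumerate}
\end{definition}

\begin{remark}
The negation of a concept assertion is again a concept assertion, and a sequent
is $\T$-valid iff none of the negations of its members is $\T$-satisfiable. Since
\EXP is closed under complement, the bounds below carry over to validity.
\end{remark}

\section{Type Elimination for TBoxes}

Fix a sequent $\Gamma$ and a TBox $\T$ of total size $n$. Let $\Sigma$ be the set
of subconcepts occurring in them, and let $N$ be the product of the denominators
of their constants. Then $|\Sigma|\le n$ and $N\le 2^n$, and every constant in
the input is an integer multiple of $1/N$.

\begin{definition}\label{def:quasi}
\begin{enumerate}[wide]
\item A \emph{type} is a map $t\colon\Sigma\to[0,1]$ such that $t(C)\le t(D)$ for
  every GCI $C\sqsubseteq D$ in $\T$, and
  \begin{gather*}
    t(c)=c,\qquad t(\lnot C)=1-t(C),\\
    t(C\ominus c)=\max(t(C)-c,0),\qquad t(C\sqcap D)=\min(t(C),t(D))
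  \end{gather*}
  whenever the concept on the left is in $\Sigma$. It \emph{satisfies} $\Gamma$
  if $t(C)\bowtie c$ for every assertion $C\bowtie c$ in $\Gamma$.
\item A type $s$ is a \emph{witness} for $\exists R.C\in\Sigma$ at a type $t$ if,
  for $v=t(\exists R.C)$,
  \begin{equation}\label{eq:witness}
    v\le s(C)\qquad\text{and}\qquad
    \min(v,s(D))\le t(\exists R.D)\quad\text{for all }\exists R.D\in\Sigma .
  \end{equation}
\item A \emph{quasimodel} is a set $Q$ of types that contains a witness for every
  $\exists R.C\in\Sigma$ at every $t\in Q$.
\item A type or a quasimodel is \emph{discrete} if all its degrees lie in
  $V=\{0,\frac1{2N},\frac2{2N},\dots,1\}$.
\end{enumerate}
\end{definition}

\noindent Condition~\eqref{eq:witness} says that an $R$-edge of degree $v$ from
$t$ to $s$ makes $\exists R.C$ as large as $t$ demands, and makes no
$\exists R.D$ larger than $t$ allows.

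We begin by showing that discrete quasimodels suffice. Let
$\rho\colon\mathbb R\to\mathbb R$ fix the integer multiples of $1/N$ and send
every other number to the midpoint of the two adjacent multiples:
\[
  \rho(a)=\frac{\lfloor Na\rfloor+\lceil Na\rceil}{2N}.
\]

\begin{lemma}[Rounding]\label{lem:round}
If $Q$ is a quasimodel, then $\{\rho\circ t\mid t\in Q\}$ is a discrete
quasimodel. If $t$ satisfies $\Gamma$, then so does $\rho\circ t$.
\end{lemma}

\begin{proof}
The map $\rho$ sends $[0,1]$ into $V$. It is monotone, so it preserves non-strict
inequalities and commutes with binary minima and maxima. Let $c$ be a multiple of
$1/N$. The translation $a\mapsto a-c$ and the reflection $a\mapsto 1-a$ permute
the multiples of $1/N$, so
\[
  \rho(c)=c,\qquad \rho(a-c)=\rho(a)-c,\qquad \rho(1-a)=1-\rho(a).
\]
Now apply $\rho$ to both sides of each equation and inequality that defines types
and witnesses. This shows that $\rho\circ t$ is a type whenever $t$ is, and that
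$\rho\circ s$ is a witness for $\exists R.C$ at $\rho\circ t$ whenever $s$ is one
at $t$. Finally, $\rho$ moves no number onto or across $c$, so $a\bowtie c$
implies $\rho(a)\bowtie c$.
\end{proof}

\noindent Next, we turn a quasimodel into a model.

\begin{theorem}[Completeness]\label{thm:complete}
For every nonempty quasimodel $Q$, there is a model $\I$ of $\T$ with domain $Q$
such that $C^\I(t)=t(C)$ for all $C\in\Sigma$ and $t\in Q$.
\end{theorem}

\begin{proof}
Put $p^\I(t)=t(p)$ for $p\in\Sigma$, and give all other atomic concepts
degree~$0$. Let $R^\I(t,s)$ be the largest $r\in[0,1]$ such that
\begin{equation}\label{eq:role}
  \min(r,s(D))\le t(\exists R.D)\quad\text{for all }\exists R.D\in\Sigma .
\end{equation}
Each of these finitely many constraints either is vacuous or says that
$r\le t(\exists R.D)$. So the largest $r$ exists, and it is $1$ or a value
of~$t$.

We prove $C^\I(t)=t(C)$ by induction on $C\in\Sigma$. Atoms, constants and
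propositional connectives are immediate from the definitions. For an existential
restriction, put $v=t(\exists R.C)$. The induction hypothesis gives
\[
  (\exists R.C)^\I(t)=\sup_{s\in Q}\min(R^\I(t,s),s(C)).
\]
By~\eqref{eq:role}, every term on the right is at most $v$. If $s$ is a witness
for $\exists R.C$ at $t$, then $s(C)\ge v$ and $R^\I(t,s)\ge v$
by~\eqref{eq:witness}. So the supremum equals $v$, which completes the induction.
Since types respect the GCIs, $\I$ is a model of $\T$.
\end{proof}

\noindent For the converse, note that every individual $x$ in a model $\I$ of
$\T$ has a type $t_x$, given by $t_x(C)=C^\I(x)$.

\begin{theorem}[Soundness]\label{thm:sound}
For every model $\I$ of $\T$, the closure $Q$ of $\{t_x\mid x\in\Delta^\I\}$ in
the cube $[0,1]^\Sigma$ is a quasimodel.
\end{theorem}

\begin{proof}
Types are defined by equations and non-strict inequalities between continuous
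functions, so limits of types are types. Let $t\in Q$ and
$\exists R.C\in\Sigma$. Choose individuals $x_1,x_2,\dots$ with $t_{x_i}\to t$,
and put $v_i=t_{x_i}(\exists R.C)-1/i$. By the semantics of $\exists R$, there
are individuals $y_i$ with $v_i\le R^\I(x_i,y_i)$ and $v_i\le C^\I(y_i)$. Hence
\[
  v_i\le t_{y_i}(C)\qquad\text{and}\qquad
  \min(v_i,t_{y_i}(D))\le\min(R^\I(x_i,y_i),D^\I(y_i))\le t_{x_i}(\exists R.D)
\]
for all $\exists R.D\in\Sigma$. By Bolzano--Weierstrass, a subsequence of
$(t_{y_i})$ converges to some $s\in Q$. Since $v_i\to t(\exists R.C)$, taking
limits along this subsequence yields~\eqref{eq:witness}.
\end{proof}

\noindent It remains to compute the largest discrete quasimodel, which is what
Algorithm~\ref{alg:sat} does.

\begin{algorithm}[ht]
\caption{Type elimination}\label{alg:sat}
\KwIn{a sequent $\Gamma$ and a TBox $\T$}
$Q:=$ the set of all discrete types\;
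\While{some $\exists R.C\in\Sigma$ has no witness in $Q$ at some $t\in Q$}{
  remove $t$ from $Q$\;
}
accept iff some $t\in Q$ satisfies $\Gamma$\;
\end{algorithm}

\begin{theorem}\label{thm:exptime}
Algorithm~\ref{alg:sat} decides $\T$-satisfiability of $\Gamma$ in time
$2^{O(n^2)}$. In particular, the problem is in \EXP.
\end{theorem}

\begin{proof}
The final set $Q^*$ is a quasimodel. So if the algorithm accepts, then $\Gamma$
is $\T$-satisfiable by Theorem~\ref{thm:complete}.

Conversely, let $x$ satisfy $\Gamma$ in a model of $\T$. By
Theorem~\ref{thm:sound} and Lemma~\ref{lem:round}, the type $\rho\circ t_x$
satisfies $\Gamma$ and belongs to a discrete quasimodel $P$. Initially
$P\subseteq Q$. As long as this inclusion holds, the members of $P$ have all
their witnesses in $Q$, so none of them is removed. Thus
$\rho\circ t_x\in Q^*$, and the algorithm accepts.

There are $M=(2N+1)^{|\Sigma|}\le 2^{n(n+2)}$ maps $\Sigma\to V$. At most $M$
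types are removed, and each evaluation of the loop condition
tests~\eqref{eq:witness} at most $nM^2$ times. Degrees in $V$ have $O(n)$ bits,
so each such test takes time polynomial in $n$, as does checking whether a map is
a type or satisfies~$\Gamma$.
\end{proof}

\noindent For the lower bound we use the following classical
result~\cite{Schild91,BaaderEA17}: it is \EXP-hard to decide whether an $\ALC$
concept has an instance in some two-valued model of a given general TBox.

\begin{theorem}\label{thm:hard}
Deciding $\T$-satisfiability of sequents is \EXP-hard, and hence \EXP-complete.
\end{theorem}

\begin{proof}
Let $C_0$ and $\T_0$ be a classical concept and TBox, written using $\lnot$,
$\sqcap$, $\exists$ and the constants $0,1$. Put
\[
  \Gamma=\{C_0\ge 1\},\qquad
  \T=\{C\sqcap\lnot D\sqsubseteq 0\mid (C\sqsubseteq D)\in\T_0\}.
\]
A two-valued model of $\T_0$ is a model of $\T$, and instances of $C_0$ in it
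satisfy $\Gamma$.

Conversely, let $\I$ be a model of $\T$ in which $x_0$ satisfies $\Gamma$. Define
a two-valued interpretation $\J$ on the same domain by making atomic concepts and
roles true exactly where their degree exceeds $\frac12$. For every classical
concept $C$, we show by induction that
\[
  C^\I(x)>\tfrac12\implies x\in C^\J
  \qquad\text{and}\qquad
  C^\I(x)<\tfrac12\implies x\notin C^\J .
\]
Atoms, constants and $\sqcap$ are immediate, and $\lnot$ swaps the two claims. If
$(\exists R.C)^\I(x)>\frac12$, then some $y$ has $R^\I(x,y)>\frac12$ and
$C^\I(y)>\frac12$, so $x\in(\exists R.C)^\J$. If $(\exists R.C)^\I(x)<\frac12$,
then every $y$ has $R^\I(x,y)<\frac12$ or $C^\I(y)<\frac12$, so
$x\notin(\exists R.C)^\J$.

It follows that $x_0\in C_0^\J$, and that $(C\sqcap\lnot D)^\J$ is empty for
every GCI $C\sqsubseteq D$ in $\T_0$. So $\J$ is a model of $\T_0$ in which $C_0$
has an instance.
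\end{proof}

\noindent This completes the proof of the main theorem. We end with two
consequences of the construction and a comparison with the original argument.

\begin{corollary}
Every $\T$-satisfiable sequent is satisfied in a model of $\T$ with at most
$2^{n(n+2)}$ individuals in which all atomic concepts and roles take degrees
in~$V$.
\end{corollary}

\begin{proof}
Take the model built from $Q^*$ in the proof of Theorem~\ref{thm:complete}.
\end{proof}

\noindent No such finite model property holds over the \L{}ukasiewicz
base~\cite{BobilloEA11}.

A closing remark in~\cite{GSW25} extends the upper bound to \emph{ABoxes}, that
is, finite sets $\mathcal A$ of assertions $C(a)\bowtie c$ and $R(a,b)\bowtie c$
about individual names $a,b$. We obtain this extension as well. Call $\mathcal A$
\emph{$\T$-consistent} if the names can be interpreted in some model of $\T$ so
that all assertions hold.

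\begin{corollary}
Deciding $\T$-consistency of ABoxes is in \EXP.
\end{corollary}

\begin{proof}
Form $\Sigma$, $N$ and $Q^*$ from $\mathcal A$ and $\T$. Try all $2^{O(n^3)}$
ways of choosing a type $u_a\in Q^*$ for each name $a$ and a degree
$r_{Rab}\in V$ for each expression $R(a,b)$ occurring in $\mathcal A$. Accept if,
for some choice, the degrees $u_a(C)$ and $r_{Rab}$ satisfy the assertions in
$\mathcal A$, and each $r_{Rab}$ satisfies
\begin{equation}\label{eq:abox}
  \min(r_{Rab},u_b(D))\le u_a(\exists R.D)
  \quad\text{for all }\exists R.D\in\Sigma .
\end{equation}
If $\I$ is a model of $\T$ and $\mathcal A$, then $u_a=\rho\circ t_{a^\I}$ and
$r_{Rab}=\rho(R^\I(a^\I,b^\I))$ is such a choice. Indeed, $u_a\in Q^*$ as in the
proof of Theorem~\ref{thm:exptime}, and the required inequalities hold before
rounding and are preserved by~$\rho$.

Conversely, given such a choice, take the model on $Q^*$ and add a new individual
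for each name $a$, with the same atomic degrees and the same edges into $Q^*$
as~$u_a$. Give the $R$-edge from $a$ to $b$ degree $r_{Rab}$ where this is
defined, and give all remaining new edges degree~$0$. By~\eqref{eq:abox}, the
induction in Theorem~\ref{thm:complete} still applies, and shows that the old
individuals keep their types and that $a$ has type~$u_a$. So we have a model of
$\T$ and $\mathcal A$.
\end{proof}

\begin{remark}
At two points our proof departs from~\cite{GSW25} for reasons other than brevity.
\begin{enumerate}[wide]
\item The proof of Lemma~3.2 in~\cite{GSW25} rounds the interpretation itself and
  treats suprema as attained. Without that assumption, rounding can destroy an
  assertion. Let $x$ have $R$-successors $y_3,y_4,\dots$ of degree~$1$ with
  $p^\I(y_i)=\frac12-\frac1i$, and no others. Then $x$ satisfies
  $\exists R.p\ge\frac12$, but rounding with $N=2$ sends every $p^\I(y_i)$
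  to~$\frac14$. The closure in Theorem~\ref{thm:sound} supplies the missing
  witness, a type $s$ with $s(p)=\frac12$.
\item The reduction in Theorem~3.15 of~\cite{GSW25} leaves the classical TBox
  unchanged. However, $\{p\sqsubseteq\lnot p,\ \lnot p\sqsubseteq p\}$ has no
  two-valued model, while it has a fuzzy model in which $p$ is
  constantly~$\frac12$. This is why Theorem~\ref{thm:hard} rewrites the GCIs.
\end{enumerate}
\end{remark}

\section{Conclusion}

We have obtained \EXP-completeness of non-expansive fuzzy $\ALC$ over general
TBoxes by type elimination. Compared with the two-valued case, the upper bound
needs only two further facts: the connectives are continuous, and they commute
with rounding. The second fact fails for unrestricted \L{}ukasiewicz addition;
for $N=1$ we have $\rho(\frac14+\frac14)=\frac12$ but
$\rho(\frac14)+\rho(\frac14)=1$. The price of the short proof is that the
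algorithm always enumerates all discrete types, whereas a tableau procedure can
stop early and is the more natural basis for an implementation. We have not
examined how the argument adapts to the transitive roles, inverses and nominals
proposed as future work in~\cite{GSW25}.

\end{document}
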